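\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\spt}{\mathrm{SPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Geodesic farthest-point Voronoi diagrams\\ from a convex envelope in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simple polygon with $n$ vertices, some of which are additively weighted sites. Barba proved that the geodesic farthest-point Voronoi diagram of the sites can be computed in expected $O(n)$ time. His algorithm prunes the polygon, recurses, and inserts the remaining sites into an approximate diagram. We give a simpler proof. We show that a plane tangent to the distance from a farthest site, at any point of the Voronoi tree, stays below the farthest distance on the whole tree. The tree is therefore part of the upper envelope of $O(n)$ convex functions of constant size that are defined on the entire plane. Chew's algorithm for convex polygons computes this envelope.
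\end{abstract}

\section{Introduction}

Fix a simple polygon $P$ with $n$ vertices and a set $S$ of $m$ of these vertices, called \emph{sites}. Each site $s$ has a real weight $w(s)$. For $x,y\in P$, we write $\pi(x,y)$ for the shortest path, or \emph{geodesic}, from $x$ to $y$ inside $P$, and $d(x,y)$ for its length. Put
\[
f_s(x)=w(s)+d(s,x),\qquad F(x)=\max_{s\in S}f_s(x).
\]
A site $s$ is \emph{farthest} from $x$ if $f_s(x)=F(x)$. The points with two or more farthest sites form the \emph{Voronoi tree} $T$. The \emph{geodesic farthest-point Voronoi diagram} (FVD) consists of $T$, given by its segments and hyperbolic arcs, and the farthest site of each face of $P\setminus T$.

We make the usual general position assumption~\cite{AFW,Wang} that no vertex has the same weighted distance from two sites. This asks a little more than a unique farthest site at each vertex, which is what~\cite{Barba} states. It is no restriction, since we can break ties by symbolically adding $j\varepsilon$ to the weight of the $j$-th site. As in earlier work, algebraic operations of constant degree take constant time.

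\medskip\noindent\textbf{Related work.}
For $m$ unweighted sites anywhere in $P$, Aronov, Fortune and Wilfong~\cite{AFW} computed the FVD in $O((n+m)\log(n+m))$ time, and Mitchell~\cite{Mitchell} asked whether $O(n+m\log m)$ is possible. Hershberger and Suri~\cite{HS} found the farthest neighbors of all vertices in linear time. Building on this and on work of Ahn et al.~\cite{Ahn}, Oh, Barba and Ahn~\cite{OBA} computed the FVD on the boundary $\partial P$ in $O(n)$ time when the sites are vertices. Extending it to the interior took them $O(n\log\log n)$ time.

Barba~\cite{Barba} achieved expected $O(n)$ time. He simplifies the polygon, samples the sites, and recurses on the sample in a second polygon with fewer vertices. He then inserts the other sites, each with distances measured in a polygon of its own, into a structure that becomes a Voronoi diagram only at the end. Wang~\cite{Wang} later gave a deterministic $O(n+m\log m)$-time algorithm for arbitrary sites, and Brewer and Wang~\cite{BW} compute implicit diagrams. These bounds are not linear when $m=\Theta(n)$, and we know of no other proof of Barba's theorem.

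In the Euclidean plane, the diagram of the vertices of a convex polygon can be computed in linear time~\cite{AGSS}. Chew~\cite{Chew} gave a very simple randomized algorithm for this. Both methods have been extended to abstract Voronoi diagrams~\cite{KL,JP}.

\medskip\noindent\textbf{Our results.}
We give a new proof of Barba's theorem, including weights: the FVD can be computed in expected $O(n)$ time (Theorem~\ref{thm:main}). The proof uses no recursion, no pruned polygon and no approximate diagram. It relies on three older tools, stated in Theorem~\ref{thm:tools}, which also underlie~\cite{Barba}. The consequences drawn there are unchanged. Sites given in order along $\partial P$ take expected $O(n+m)$ time, and the reduction in~\cite{OBA} gives expected $O(n+m\log m)$ time for arbitrary unweighted sites.

\medskip\noindent\textbf{Our approach.}
Like Barba, we start from the leaves of $T$ and the geodesics that join them to their farthest sites (Section~\ref{sec:boundary}). The new step is to discard the polygon at this point.

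Walk along $T$ and watch the directions in which the geodesics from the two farthest sites arrive. They enclose the direction of motion, and the angular interval between them only shrinks. It follows that the tangent planes along $T$ fit together into one convex function on $\mathbb{R}^2$, however much $P$ winds. These planes can be read off the geodesics to the leaves, and they come in $O(n)$ groups of constant description, which we call fans (Section~\ref{sec:fvd}). In every subfamily of fans, each fan has one unbounded cell. Chew's algorithm therefore applies directly (Section~\ref{sec:insert}).

The closest earlier idea is due to Oh, Barba and Ahn~\cite{OBA}. They extend distance functions in order to apply an abstract Voronoi algorithm inside small cells, which they obtain by $O(\log\log n)$ rounds of subdivision. Wang~\cite{Wang} uses the monotone turning of tangents along a single bisector to speed up a search. What we add is the global inequality of Lemma~\ref{lem:convex} and the reduction that follows from it.

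\section{Preliminaries}

Geodesics in $P$ are unique, and a locally shortest path is a geodesic. Every vertex of $P$ on a geodesic counts as a vertex of that path. The geodesics from a vertex $v$ to all other vertices form the \emph{shortest-path tree} $\spt(v)$. The vertices below any edge of this tree are consecutive along $\partial P$. We call the edges of $P$ \emph{sides}.

\begin{theorem}\label{thm:tools}
The following hold in a simple polygon with $n$ vertices.
\begin{enumerate}
\item[(a)] {\upshape\cite{Chazelle,GHLST}} The tree $\spt(v)$ can be computed in $O(n)$ time.
\item[(b)] {\upshape\cite[Sections 6.1 and 6.3]{HS}, see also~\cite[Section 6]{OBA}.} Given weights $w$ on the vertices, we can find $\max_t\,(w(t)+d(t,v))$ and a vertex $t$ attaining it, for all vertices $v$, in $O(n)$ total time.
\item[(c)] {\upshape\cite[Lemma 2.5 of the arXiv version]{Ahn}, after~\cite{Suri}.} Fix vertices $q,q'$. After $O(n)$ preprocessing time, the geodesic between any two vertices separated by $q,q'$ along $\partial P$ can be reported in time proportional to its size. At most one of its edges lies outside $\spt(q)\cup\spt(q')$.
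\end{enumerate}
\end{theorem}

Giving the non-sites a sufficiently small weight in (b), we obtain the farthest site of every vertex. A site that is its own farthest site is the only farthest site of every point, by the triangle inequality. We exclude this trivial case.

Let $s$ be a site and let $x\in P$ not be a vertex. The \emph{anchor} of $x$ is the last vertex $p$ on $\pi(s,x)$. We have
\[
f_s(x)=f_s(p)+|x-p|,\qquad\text{and we put}\qquad u_s(x)=\frac{x-p}{|x-p|}.
\]
We use the standard description of the shortest-path map~\cite{GHLST}. As $x$ moves, its anchor walks in $\spt(s)$. It steps along an edge only when $x$ lies on the extension of that edge, and then $u_s(x)$ is the direction of the edge, oriented away from $s$. Thus, away from the vertices, $f_s$ is continuously differentiable with gradient $u_s$.

\begin{observation}\label{obs:share}
Let $s$ and $t$ be distinct sites.
\begin{enumerate}
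\item[(a)] If $\pi(s,x)$ and $\pi(t,y)$ traverse a common segment in the same direction, then $f_s-f_t$ has the same value at $x$, at $y$ and on that segment.
\item[(b)] If $f_s(x)=f_t(x)$, then $u_s(x)\ne u_t(x)$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), exchanging the ends of the two paths gives locally shortest paths, hence geodesics. For (b), if the directions were equal, the anchor nearer to $x$ would lie on both paths. It would have the same weighted distance from $s$ and $t$.
\end{proof}

If $z,z',t,t'$ lie in this counterclockwise order on $\partial P$, then $\pi(z,t)$ meets $\pi(z',t')$. The triangle inequality at a common point gives
\begin{equation}\label{eq:monge}
\Delta(z,z';t,t'):=d(z,t)+d(z',t')-d(z,t')-d(z',t)\ \ge\ 0 .
\end{equation}
Number the vertices counterclockwise by the integers, so that $v$ and $v+n$ name the same vertex. Let $\sigma(v)$ be the number of the farthest site of $v$ that lies between $v$ and $v+n$. The next lemma is the weighted form of the Ordering Lemma of~\cite{AFW}.

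\begin{lemma}\label{lem:order}
We have $\sigma(v)\le\sigma(v+1)$, and along the side from $v$ to $v+1$ the farthest site moves monotonically from $\sigma(v)$ to $\sigma(v+1)$. The set $T\cap\partial P$ is finite, and it cuts $\partial P$ into at least two arcs, whose farthest sites are pairwise distinct.
\end{lemma}
\begin{proof}
Both $\sigma(v)$ and $\sigma(v+1)$ occur in the list $v+1,\dots,v+n$. If site $s$ precedes site $t$ in this list, then $f_t-f_s$ is nondecreasing along the side by~\eqref{eq:monge}. At a zero, $u_s$ and $u_t$ are distinct and neither points into $P$, so their components along the side differ. Hence there is at most one zero, and the sign changes there. Finally, $\sigma(v+n)=\sigma(v)+n$, so the farthest site goes around $\partial P$ exactly once when the point does.
\end{proof}

We call the points $\ell_1,\dots,\ell_k$ of $T\cap\partial P$, in counterclockwise order, the \emph{leaves}. Let $s_i$ be the farthest site between $\ell_i$ and $\ell_{i+1}$, with indices modulo $k$.

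\subsection{The diagram on the boundary}\label{sec:boundary}

We need the leaves and the geodesics to them. For unweighted sites they are provided by~\cite{Ahn,OBA}, and Barba takes them as given. We include a proof in order to cover weights. It follows the hourglass method of~\cite{AFW,Ahn} and the sweep of~\cite{OBA}, with shorter counting arguments; see~\cite{LN} for another simplification of the sweep. Only Lemma~\ref{lem:boundary} is used later.

A side $ab$, with $b=a+1$, is a \emph{transition side} if $\sigma(a)<\sigma(b)$. Only these sides contain leaves. The \emph{hourglass} $H_{ab}$ is the region bounded by $ab$, the chain of $\partial P$ from $\sigma(a)$ to $\sigma(b)$, and the two \emph{walls} $\pi(\sigma(a),b)$ and $\pi(\sigma(b),a)$. It contains the geodesic between any two of its points.

\begin{lemma}\label{lem:hourglass}
The hourglasses have total size $O(n)$ and can be computed in $O(n)$ time.
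\end{lemma}
\begin{proof}
The chains have total size $O(n)$ by Lemma~\ref{lem:order}, so we consider the walls. Choose a site $q$ maximizing $w(q)+F(q)$, and let $q'=\sigma(q)$. Then
\[
w(q')+f_q(q')=w(q)+F(q)\ge w(q')+F(q'),
\]
so $\sigma(q')=q+n$. By symmetry, it suffices to treat the sides between $q$ and $q'$. Their chains lie between $q'$ and $q+n$, so Theorem~\ref{thm:tools}(c) applies to their walls. It remains to show that a directed edge lies on $O(1)$ of these walls.

Suppose that walls $\pi(t,z)$ and $\pi(t',z')$ of two transition sides share a directed edge, and that a third transition side $ab$ lies between those two. Then $z\le a<b\le z'$ and $t\le\sigma(a)<\sigma(b)\le t'$, after exchanging the walls if necessary. The quantity $\Delta$ is nonnegative and is additive when either of its two intervals is split. Hence
\[
\Delta(z,z';t,t')\ \ge\ \Delta(a,b;\sigma(a),\sigma(b))\ >\ 0,
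\]
while the left side is zero by Observation~\ref{obs:share}(a). So only consecutive transition sides can share a directed edge.
\end{proof}

\begin{lemma}\label{lem:side}
The leaves on a transition side $ab$, and the geodesics to each of them from its two neighboring sites $s_i$, can be computed in $O(|H_{ab}|)$ time.
\end{lemma}
\begin{proof}
Compute $\spt(a)$ and $\spt(b)$ inside $H_{ab}$. If a wall touches the chain, the hourglass consists of simple polygons and segments joined at vertices, and we treat these one at a time.

List the sites from $\sigma(a)$ to $\sigma(b)$. Discard a site if a later one is farther from $a$ or an earlier one is farther from $b$. By~\eqref{eq:monge}, such a site is nowhere farthest on $ab$. Let $f_1,\dots,f_r$ be the functions of the remaining sites, so that $f_j(a)$ decreases and $f_j(b)$ increases with $j$. Put $E_j=\max(f_1,\dots,f_j)$. As in Lemma~\ref{lem:order}, $f_{j+1}-E_j$ is nondecreasing on $ab$ and has a single zero $c_{j+1}$. Put $c_1=a$, and think of $a$ as the left end of the side.

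The \emph{funnel} of a site consists of those edges on its two root paths that belong to only one of the two trees. The breakpoints of $f_j$ on $ab$ are the points $z_e$ where the extensions of its funnel edges $e$ meet $ab$. Let $L_j$ be the sorted list of these edges. Between two breakpoints the anchor is fixed, and the trees give $f_j$ in constant time. Each edge belongs to $L_j$ for an interval of indices $j$, and $L_{j+1}$ arises from $L_j$ by replacing one contiguous block. A traversal of the two trees performs all replacements in $O(|H_{ab}|)$ time.

We keep the pieces of $E_j$ over $[a,c_j]$ on a stack, and a pointer to $c_j$ in $L_j$. To advance, locate $c_j$ in $L_{j+1}$, scanning the new block if it lies there. If $f_{j+1}(c_j)<f_j(c_j)$, move the pointer right through $L_j$ and $L_{j+1}$, pushing pieces of $f_j$. Otherwise move it left through $L_{j+1}$ and the stack, popping pieces. Stop at $c_{j+1}$.

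Pushes pay for pops, and the replacements pay for the breakpoints in replaced blocks. Now let $e$ belong to both $L_j$ and $L_{j+1}$. If $e\in\spt(a)$, then by Observation~\ref{obs:share}(a) the difference $f_{j+1}-f_j$ is the same at $z_e$ as at $a$. It is negative, so the pointer can cross $z_e$ only to the right. If $e\in\spt(b)$, the difference is positive, so the pointer can cross $z_e$ only to the left. Thus $z_e$ is crossed at most once while $e$ stays in the lists, and we obtain $F=E_r$ on $ab$ in $O(|H_{ab}|)$ time.

Each required geodesic follows a root path of its site up to a known anchor. No directed edge is used by two different sites $s$ and $t$. Otherwise Observation~\ref{obs:share}(a) would give both $f_s\ge f_t$ and $f_t\ge f_s$ at a vertex of that edge. Each site has at most two of these geodesics, so their total size is $O(|H_{ab}|)$.
\end{proof}

The two lemmas give the input for the rest of the algorithm.

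\begin{lemma}\label{lem:boundary}
The leaves $\ell_i$, the sites $s_i$, and all paths $\pi(s_i,\ell_i)$ and $\pi(s_i,\ell_{i+1})$ can be computed in $O(n)$ total time.
\end{lemma}

\section{Computing the FVD}\label{sec:fvd}

We now turn the computation of $T$ into a problem in which $P$ does not appear.

\subsection{Directions along the Voronoi tree}

For $x\in T$, let $U(x)$ be the set of directions $u_s(x)$ of the farthest sites $s$ of $x$. They are distinct by Observation~\ref{obs:share}(b). They cut the unit circle into at least two open arcs, the \emph{gaps} of $x$.

\begin{lemma}\label{lem:local}
Near a point $x\in T$ interior to $P$, the set $T$ consists of one $C^1$ curve for each gap of $x$. The curve leaves $x$ in the direction of the midpoint of the gap, and it separates the faces of the two sites whose directions bound the gap. If $x\in\partial P$, exactly one of these curves enters $P$.
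\end{lemma}
\begin{proof}
The derivative of $F$ at $x$ in a direction $\tau$ is $\max_{u\in U(x)}\ip{u}{\tau}$, attained by the $u$ nearest to $\tau$. This $u$ is unique unless $\tau$ is the midpoint of a gap. In that case only the two endpoints $u_s(x),u_t(x)$ of the gap attain the maximum. So near $x$, the set $T$ lies in thin sectors around the midpoints, and in each it is given by $f_s=f_t$. This is a $C^1$ curve by the implicit function theorem. If $x\in\partial P$, then $U(x)$ lies in the closed half-circle facing out of $P$. Hence one midpoint points strictly into $P$, and the others point strictly out.
\end{proof}

Since $T$ is compact, it is a finite plane graph, and its vertices of degree one are $\ell_1,\dots,\ell_k$. A \emph{walk} is a motion along $T$ at unit speed that never turns back. The \emph{gap ahead} is the gap of the current point whose midpoint is the direction of motion.

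\begin{lemma}\label{lem:shrink}
During a walk the gap ahead only shrinks, and along an edge both of its endpoints move strictly inwards. In particular, if the walk leaves $x$ and later reaches $y$, then the gap ahead at $x$ contains $U(y)$.
\end{lemma}
\begin{proof}
Let $x$ move along an edge with velocity $\tau$, and let $u=u_s(x)$ be an endpoint of the gap ahead. The vector $u$ varies continuously. While the anchor $p$ is fixed, $u=(x-p)/|x-p|$ has derivative
\[
\frac{\tau-\ip{\tau}{u}\,u}{|x-p|}.
\]
The angle between $u$ and $\tau$ is half the gap, so it lies strictly between $0$ and $\pi$. Hence $u$ turns strictly towards $\tau$, that is, into the gap.

When the walk arrives at a point $y$, the closure of the gap ahead tends to the complement of the gap of $y$ that points back. This complement contains $U(y)$ and all other gaps of $y$.
\end{proof}

\begin{lemma}\label{lem:convex}
The graph $T$ is a tree. For distinct $x,y\in T$, the sets $U(x)$ and $U(y)$ are disjoint, and
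\begin{equation}\label{eq:convex}
F(y)\ \ge\ F(x)+\ip{u}{y-x}\qquad\text{for all }u\in U(x).
\end{equation}
\end{lemma}
\begin{proof}
A gap of $x$ is disjoint from $U(x)$. So by Lemma~\ref{lem:shrink}, a walk from $x$ reaches only points $y$ with $U(y)\cap U(x)=\emptyset$. In particular, $T$ has no cycle. If this forest were disconnected, some face would contain two of the arcs of $\partial P\setminus T$. The farthest site is constant on a face, so this would contradict Lemma~\ref{lem:order}.

Now walk from $x$ to $y$. The vector $u$ lies outside the first gap ahead, and hence outside all later ones. At each moment the gap ahead is centered at the velocity $\tau$ and ends at the direction $u_s$ of a farthest site. Thus $F$ changes at rate $\ip{u_s}{\tau}\ge\ip{u}{\tau}$. Integrating along the walk gives~\eqref{eq:convex}.
\end{proof}

\subsection{Forgetting the polygon}\label{sec:fans}

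A \emph{fan} is a function on $\mathbb{R}^2$ of the form
\[
g(y)=\omega+\max_{u\in I}\ip{u}{y-p},
\]
where $\omega\in\mathbb{R}$, the point $p$ is its \emph{apex}, and its \emph{arc} $I$ is a closed arc of the unit circle with $0<|I|<2\pi$. For $u\in I$, we call $y\mapsto\omega+\ip{u}{y-p}$ the \emph{plane} of $g$ with \emph{slope} $u$. A fan has constant description. It equals $\omega+|y-p|$ in the wedge of directions $I$ at $p$, and the larger of its two extreme planes elsewhere.

A family of fans is \emph{compatible} if
\begin{itemize}
\item their arcs have disjoint interiors, and
\item whenever two arcs share an endpoint $u$, the two fans have the same plane with slope $u$, and their apexes lie on a line parallel to $u$.
\end{itemize}
Every subfamily of a compatible family is compatible. The \emph{cell} of a fan is the set where it attains the upper envelope $G$ of the family. The \emph{envelope graph} is the set of points in two or more cells.

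We build fans for each site $s=s_i$ as follows. Let $p_0,\dots,p_r$ be the path in $\spt(s)$ from the anchor of $\ell_i$ to the anchor of $\ell_{i+1}$. It is contained in $\pi(s,\ell_i)\cup\pi(s,\ell_{i+1})$. Put $u_0=u_s(\ell_i)$ and $u_{r+1}=u_s(\ell_{i+1})$. For $1\le j\le r$, let $u_j$ be the direction of the edge $p_{j-1}p_j$, oriented away from $s$. For each $0\le j\le r$ with $u_j\ne u_{j+1}$, take the fan with apex $p_j$, constant $\omega=f_s(p_j)$, and arc running counterclockwise from $u_j$ to $u_{j+1}$. By Lemma~\ref{lem:boundary}, this produces $O(n)$ fans in $O(n)$ time.

Let $\gamma_i$ be the path in $T$ from $\ell_i$ to $\ell_{i+1}$. It bounds the face of $s_i$.

\begin{lemma}\label{lem:fans}
These fans are compatible, and they are produced in the counterclockwise order of their arcs. Their envelope $G$ equals $F$ on $T$. Every point of $\gamma_i$ lies in the cell and in the wedge of some fan of $s_i$. In particular, $T$ is contained in the envelope graph.
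\end{lemma}
\begin{proof}
Let $x$ walk along $\gamma_i$, and put $s=s_i$. The face of $s$ lies to the right. If $t$ is the site to the left, then $u_s-u_t$ is the gradient of $f_s-f_t$ and points to the right. So $u_s(x)$ is the clockwise endpoint of the gap ahead. By Lemmas~\ref{lem:shrink} and~\ref{lem:convex}, it turns strictly counterclockwise and never repeats a value.

The anchor of $x$ can step along an edge of $\spt(s)$ only when $u_s(x)$ is the direction of that edge. It therefore uses each edge at most once, so it follows the path $p_0,\dots,p_r$. While the anchor is $p_j$, the direction $u=u_s(x)$ sweeps the arc from $u_j$ to $u_{j+1}$, and the plane with slope $u$ is
\[
y\ \mapsto\ f_s(p_j)+\ip{u}{y-p_j}\ =\ F(x)+\ip{u}{y-x}.
\]
Thus the planes of the fans of $s$ are exactly the tangent planes of $f_s$ along $\gamma_i$. By~\eqref{eq:convex}, all of them are at most $F$ on $T$, and the one at $x$ attains $F(x)$. This proves the claims on $G$ and on the cells. Every point of $T$ lies on at least two paths $\gamma_i$, so it lies in the envelope graph.

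Arcs of different sites are disjoint, by Lemma~\ref{lem:convex} and Observation~\ref{obs:share}(b). Two arcs of the same site $s$ meet only in a direction $u_s(x)$ where the anchor changes. There both planes are the tangent plane at $x$, and both apexes lie on the line through $x$ parallel to $u_s(x)$. So the family is compatible.

Finally, consider the gap of $\ell_{i+1}$ that points into $P$. It is bounded by the last direction of $s_i$ and the first direction of $s_{i+1}$. By Lemma~\ref{lem:shrink}, it contains $U(y)$ for every other $y\in T$. Hence no arc lies between the last arc of $s_i$ and the first arc of $s_{i+1}$.
\end{proof}

\section{Inserting the fans}\label{sec:insert}

It remains to compute the envelope graph of a compatible family. We check that it has the structure needed by Chew's algorithm~\cite{Chew}, and then run that algorithm.

\subsection{The envelope}

\begin{lemma}\label{lem:cell}
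Let $g$ belong to a compatible family of at least two fans. Choose coordinates in which the midpoint $\mu$ of its arc $I$ points up. Then the cell of $g$ is the closed region above the graph of a continuous function $\mathbb{R}\to\mathbb{R}$, and its interior meets no other cell.
\end{lemma}
\begin{proof}
Put $\kappa=\cos(|I|/2)$, so $|\kappa|<1$. Along an upward line, $g$ grows at rate at least $\kappa$, and every other fan grows at rate at most $\kappa$. Far up, the plane of $g$ with slope $\mu$ exceeds all other fans. Far down, any plane whose slope is not in $I$ exceeds $g$. So every vertical line meets the cell in a closed upward ray.

We claim that only the first point $x$ of such a ray can lie in another cell. Suppose that a plane of another fan, with slope $u$, attains $G$ at a point $y$ above $x$. From $y$ down to $x$, this plane drops at rate $\ip{u}{\mu}\le\kappa$, and $G=g$ drops at rate at least $\kappa$. The plane never exceeds $G$. Hence it also attains $G$ at $x$, and $\ip{u}{\mu}=\kappa$. So $u$ is a common endpoint of the two arcs.

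Fix a point $z$, and regard the value at $z$ of the planes of these two fans as a function of the angle of the slope. By compatibility, it is differentiable at $u$, with derivative $\ip{u^\perp}{z-p}$, where $p$ is either apex. For $z=x$ and for $z=y$ it has a maximum at $u$, so this derivative vanishes. Thus $y-x$ is parallel to $u$. This means $u=\pm\mu$, contradicting $|\kappa|<1$.

The region on and above the first points is the cell, which is closed. The region strictly above them is the set where $g$ is the unique maximum, which is open. So the first points form the graph of a continuous function.
\end{proof}

\begin{lemma}\label{lem:tree}
The envelope graph of $r\ge2$ compatible fans is a tree with at most $2r-3$ edges. Two cells share at most one edge, and the unbounded edges separate the fans with consecutive arcs.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cell}, the cells are topological half-planes that tile the plane. No face is bounded, so the graph has no cycle. Every face has a connected boundary, so the graph is connected. Each cell contains a ray in the direction of the midpoint of its arc. Hence the cells reach infinity once each, in the order of their arcs. The tree has $r$ unbounded ends and no vertex of degree one. After suppressing the vertices of degree two, it has at most $2r-3$ edges. The boundaries of two cells are paths in this tree, so their intersection is connected. The two cells fill a neighborhood of each inner point of this intersection, so it is at most one edge.
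\end{proof}

An edge is a connected part of the curve on which two fans are equal, so it has constant description. We store the boundary of each cell as a doubly linked list of edges.

\subsection{The insertion process}

\begin{lemma}\label{lem:chew}
Given $N\ge2$ compatible fans in the cyclic order of their arcs, their envelope graph can be computed in expected $O(N)$ time.
\end{lemma}
\begin{proof}
Choose a random order of the fans. Delete them from the cyclic list in the reverse of this order, recording the predecessor and successor of each fan when it is deleted. Construct the graph of the first three fans directly (of both, if $N=2$), and insert the others one at a time.

Consider the insertion of $g$. Call a point of the old graph \emph{lost} if $g$ exceeds the old envelope there. Let $g'$ be an old fan. By Lemma~\ref{lem:cell}, the old and new boundaries of its cell are graphs over the same axis. A point of the new boundary lies on the old one exactly when a second old fan attains the envelope there. This fails only at the inner points of the edge shared by $g'$ and $g$, if there is one. So the lost part of the old boundary of $g'$ is empty or a single path. Such a path is replaced by one new edge with the same endpoints.

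We trace these paths in turn. The first belongs to the predecessor of $g$, and by Lemma~\ref{lem:tree} it starts at infinity on the edge shared with the successor. We follow it edge by edge to its other end $x$, where $g$ ceases to exceed the old envelope, and we put in the new edge. The cell on the other side of the last edge followed also loses a path ending at $x$. We continue with that cell from $x$, and we stop when a path leads to infinity. The new edges found are consecutive on the boundary of the cell of $g$, so we find all of them.

On each path, all edges except possibly the first and the last disappear. An edge disappears only once, so the total time is proportional to the number of edges ever created. The graph of the first $r$ fans depends only on the set of these fans. Given this set, the fan inserted last is uniformly distributed in it. By Lemma~\ref{lem:tree}, the expected number of edges of its cell is at most $2(2r-3)/r<4$.
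\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
The geodesic farthest-point Voronoi diagram of any set of weighted vertices of a simple polygon with $n$ vertices can be computed in expected $O(n)$ time.
\end{theorem}
\begin{proof}
Compute the leaves and the geodesics to them by Lemma~\ref{lem:boundary}, and build the $O(n)$ fans of Section~\ref{sec:fans}. By Lemmas~\ref{lem:fans} and~\ref{lem:chew}, we obtain their envelope graph $D$ in expected $O(n)$ time, and $T\subseteq D$.

The leaf $\ell_{i+1}$ lies in the cells of the last fan of $s_i$ and the first fan of $s_{i+1}$. It therefore lies on the unbounded edge between them, where we mark it. Both $T$ and $D$ are trees, and the leaves of $T$ are the marked points. Hence $T$ is the smallest subtree of $D$ that contains the marked points, and we extract it in $O(n)$ time by pruning.

At an inner point of a remaining edge only two fans attain $G$, so they are the two given by Lemma~\ref{lem:fans}. They name the farthest sites on the two sides of the edge. The edge lies in the wedges of both, so it is a segment or a hyperbolic arc with their apexes as foci.
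\end{proof}

\end{document}
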